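\documentclass[nofootinbib,12pt]{revtex4-1}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ScOP}{{\mathscr S}^{(1)}}
\newcommand{\SV}{{\mathscr S}_{\cal V}}
\newcommand{\Area}{\text{Area}}
\newcommand{\Op}{{\cal O}}

\begin{document}

\title{The One-Point Entropy of a Black Hole to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How far beyond the first law does the Wald entropy remain a coarse-grained entropy of the boundary CFT? Kelly showed that it matches the one-point entropy at first order about a stationary black hole. We extend this to all orders about AdS-Schwarzschild, at leading order in $N$. Fix any finite set of smeared single-trace one-point functions and perturb their values arbitrarily. We show that the maximum von Neumann entropy over all CFT states with these values equals the maximum Wald entropy over black holes which reproduce them and are stationary near the bifurcation surface. It follows that the one-point entropy of every such black hole is its Wald entropy to all orders, even when the CFT state is pure. The derivation allows arbitrary perturbative higher derivative corrections and does not use the Ryu-Takayanagi formula. In Einstein gravity we find that the one-point entropy of these black holes equals the causal holographic information through third order, and we compute the positive difference at fourth order.
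\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The Wald-Iyer theorem~\cite{WaldIyer} gives a first law for a stationary black hole whether or not the dual CFT state is entangled with anything. Kelly~\cite{Kelly} accounted for this by proving that
\begin{align} \label{eq:first}
\delta S_W = \delta \ScOP
\end{align}
for first order perturbations. Here $S_W$ is the Wald entropy and $\ScOP$ is the one-point entropy of~\cite{KellyWall}, the largest von Neumann entropy compatible with the source-free one-point functions of the state. As he pointed out, any coarse graining that fixes the global charges also obeys~\eqref{eq:first}. He therefore asked whether the relation persists beyond linear order.

Later work has mostly changed the question. Kelly and Wall had conjectured that $\ScOP$ equals the causal holographic information $\chi$ of~\cite{HR}. Engelhardt and Wall~\cite{EWno} disproved this using two special classes of states in which $\ScOP$ reduces to the fine-grained entropy. One class is fixed by rigidity of the vacuum. The other consists of quenches from a thermal state with static sources, an ensemble which Takeda~\cite{Takeda} later used to coarse grain on a single time slice. Engelhardt and Wall then introduced the simple entropy~\cite{EWsimple}, which fixes the one-point functions in the presence of \emph{all} simple sources, and argued that it gives the area of an apparent horizon order by order near equilibrium. Qi~\cite{Qi} extended this to $f(R)$ gravity. These arguments use many more constraints than $\ScOP$ does, and they bound the entropy of competing states with the holographic entanglement formula~\cite{RT}. To our knowledge, $\ScOP$ itself has not been computed beyond first order except in special states like those of~\cite{EWno}.

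In this note we compute it to all orders. Call a perturbation of AdS-Schwarzschild \emph{locally stationary} if it has a horizon Killing field in some neighborhood of the bifurcation surface $X$. Such a spacetime has an unambiguous Wald entropy at $X$, although it may be filled with radiation elsewhere. Let $\SV(m)$ be the maximum entropy when a finite set $\cal V$ of smeared single-trace operators has expectation values $m$. Under the assumptions of section~\ref{sec:general} we prove that, for an arbitrary perturbation of $m$,
\begin{align} \label{eq:main}
\SV(m) = \max\big\{ S_W[\phi] \;:\; \phi \text{ locally stationary with data } m \big\}
\end{align}
to all orders. We also prove that for every locally stationary black hole, again to all orders,
\begin{align} \label{eq:main2}
\ScOP = S_W .
\end{align}

There are three reasons why these results are useful. First, the maximization on the left of~\eqref{eq:main} is over all density matrices. That it can be restricted to classical geometries was an assumption in~\cite{Kelly}, and here it is derived. Second, the only entropy formula we put in is the one for a black hole in equilibrium. We need no energy condition and no replica trick, so higher derivative corrections are included. Third,~\eqref{eq:main2} locates the failure of the Kelly-Wall conjecture. In Einstein gravity $\ScOP=\chi$ holds through third order and fails at fourth order whenever radiation crosses both horizons.

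Section~\ref{sec:review} defines the entropies and the sense in which we expand them. Section~\ref{sec:proof} proves~\eqref{eq:main} and~\eqref{eq:main2} and gives applications, including a second order result for perturbations that are not locally stationary. Section~\ref{sec:disc} discusses the limits of the argument and related work. Appendix~\ref{app:side} proves a lemma about the linearized field equations.

\section{The one-point entropy $\ScOP$} \label{sec:review}

Consider a holographic CFT on $\mathbb{R}\times S^{d-1}$ with Hamiltonian $H$. Its single-trace operators $\Op^I$ are the stress tensor and finitely many scalars of dimension $d/2<\Delta\le d$. We normalize $\Op^I$ as the derivative of the action with respect to its source $J_I$, so that classical expectation values are of order $N^2\sim 1/G$. A \emph{test function} $f_I$ is smooth, has compact support in time, and contains finitely many spherical harmonics. We write $\Op(f)=\int f_I\Op^I$, where the operators evolve with no sources turned on.

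Let $\cal V$ be a finite dimensional space of operators $\Op(f)$ that contains $H$. We work modulo multiples of the identity, which removes the combinations fixed by Ward identities. Given values $m(A)$ for $A\in\cal V$, define
\begin{align}
\SV(m) = \sup\big\{S(\tau) : \Tr[\tau A]=m(A) \text{ for all } A\in{\cal V}\big\},
\end{align}
where $S$ is the von Neumann entropy. Enlarging $\cal V$ can only lower $\SV$. The one-point entropy of a state is the limit of $\SV$ as $\cal V$ grows, with $m$ given by that state. We take $N$ large before enlarging $\cal V$.\footnote{This is in the spirit of the correspondence limit of~\cite{KellyWall}. That reference formally includes multi-trace and heavy operators among the constraints, while noting that they play little role in the classical limit. We leave them out.}

Fix an inverse temperature $\beta$ above the Hawking-Page transition. The maximization is solved by the generalized Gibbs states
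\begin{align} \label{eq:gibbs}
\sigma_\lambda = Z(\lambda)^{-1}\exp\big(-\beta H-\Op(\lambda)\big),
\end{align}
which we take to exist for small $\lambda$. If $\Op(\lambda)\in\cal V$ and $\sigma_\lambda$ satisfies the constraints, then any other state $\tau$ satisfying them has
\begin{align}
S(\sigma_\lambda)-S(\tau)=S(\tau\|\sigma_\lambda)\ge0 .
\end{align}
Hence $\SV(m)=S(\sigma_\lambda)$ exactly~\cite{KellyWall}. The difficulty is that $\Op(\lambda)$ is spread out in real time, so~\eqref{eq:gibbs} is not given by a local Euclidean path integral and has no evident bulk dual.

We study data of the form
\begin{align}
m(A)=\langle A\rangle_{\sigma_0}+N^2\sum_{k\ge1}\epsilon^k m_k(A).
\end{align}
We write $a\simeq b$ if every Taylor coefficient in $\epsilon$ of $(a-b)/N^2$ tends to zero as $N\to\infty$. This is what we mean by equality to all orders. We compare series by their first differing coefficient.

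Let $w(\lambda)$ be the large $N$ limit of the Taylor series of $N^{-2}\log Z(\lambda)$. Its Hessian $\Gamma=w''(0)$ is the Kubo-Mori two-point function, which is positive definite by assumption~\eqref{as:indep} below. The constraints $-\partial_\lambda\log Z=m$ can then be solved uniquely order by order. Each coefficient of $\lambda(\epsilon)$ is a polynomial in the $m_k$, in $\Gamma^{-1}$ and in higher derivatives of $w$, up to terms that vanish at large $N$.

We will need one identity. Let $\lambda$ and $\lambda'$ be series of order $\epsilon$ with $\Op(\lambda)\in\cal V$, and suppose that $\sigma_\lambda$ and $\sigma_{\lambda'}$ have the same expectation values on $\cal V$ at order $N^2$. Using $S(\sigma_\lambda)=\log Z(\lambda)+\langle\beta H+\Op(\lambda)\rangle$, we find
\begin{align} \label{eq:convex}
S(\sigma_\lambda)-S(\sigma_{\lambda'})
&\simeq N^2\big[w(\lambda)-w(\lambda')-w'(\lambda')\cdot(\lambda-\lambda')\big] \nonumber\\
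&= \tfrac12 N^2\,\Gamma(\mu,\mu)\,\epsilon^{2k}+O(\epsilon^{2k+1}),
\end{align}
where $\lambda-\lambda'=\epsilon^k\mu+O(\epsilon^{k+1})$. Any given order of this equation involves only finitely many test functions.

\section{A Proof of $\ScOP=S_W$} \label{sec:proof}

We first state our assumptions and prove the theorem. We then apply it to pure states, to the causal holographic information, and to more general perturbations.

\subsection{The General Case} \label{sec:general}

The bulk theory is Einstein gravity with minimally coupled scalars, plus arbitrary diffeomorphism invariant higher derivative terms. The latter are treated perturbatively, and are written so as to leave the AdS radius and the masses unchanged. When they are present, every induction below runs over the total degree in $\epsilon$ and their couplings.

Let $\phi$ denote all the bulk fields. The two derivative background has vanishing scalars and the AdS-Schwarzschild metric
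\begin{align}
ds^2=Q(r)\,(-dt^2+dx^2)+r^2d\Omega^2 ,\qquad 0<x<\infty ,
\end{align}
with surface gravity $\kappa=2\pi/\beta$. The conformal boundary is at $x=0$. The regions $x>R+|t|$ are neighborhoods of the bifurcation surface $X$ within the exterior.

By a \emph{solution} we mean a formal series $\phi=\phi_0+\sum_k\epsilon^k\phi_k$ that solves the field equations on the exterior. Each $\phi_k$ is smooth up to the horizon, contains finitely many harmonics, and has the usual Fefferman-Graham (FG) expansion~\cite{dHSS} near $x=0$. The phrases `near $X$', `at early times' and `at late times' are meant order by order, so the regions they refer to may depend on $k$.

A solution is \emph{locally stationary} if its sources vanish and $\partial_t\phi=0$ near $X$. Then $X$ is the bifurcation surface of a local Killing horizon, and $S_W[\phi]$ is the Wald entropy evaluated there. Changes of mass and angular momentum are included, since $\partial_t$ need not be a Killing field away from $X$.

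A \emph{protocol} is a series of smooth sources $J=\sum_{k\ge1}\epsilon^kJ_k$, each with finitely many harmonics, that is independent of time at early times and zero at late times. Sources for the boundary metric are allowed. Let $\rho_J$ be the state that is thermal, at inverse temperature $\beta$, with respect to the early time Hamiltonian $H_{\rm in}$. Let $\Op_J$ denote Heisenberg operators in the presence of $J$. We identify $\Op_J$ with $\Op$ at late times. The energy Ward identity $dH_J/dt=-\int\dot J_I\Op_J^I$ then gives
\begin{align} \label{eq:work}
\rho_J\propto e^{-K},\qquad K=\beta H_{\rm in}=\beta H+\beta\,\Op_J(\dot J).
\end{align}
This way of writing a driven state is familiar from nonequilibrium statistical mechanics~\cite{McLennan}.

We assume the following.
\begin{enumerate}[(I)]
\item \label{as:eq}
For small time independent sources there is a unique $\partial_t$-invariant solution, up to gauge. It is dual to the thermal state with those sources, and the entropy of that state is its Wald entropy.

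\item \label{as:dict}
Correlators in $\rho_J$ are given by holographically renormalized bulk perturbation theory about the solution $\phi^J$ which has boundary values $J$ and is stationary at early times. Explicitly, write the fluctuation of the bulk field as $\hat\psi/N$ plus nonlinear terms, where $\hat\psi$ obeys the linearized equations at fixed sources. Each operator $A=\Op(f)$ or $\Op_J(f)$ has an expansion
\begin{align} \label{eq:expand}
A=\sum_{p\ge0}N^{2-p}\,a_p(\hat\psi),
\end{align}
where $a_p$ has degree $p$. The terms $a_0$ and $a_1$ are given by the classical value of $A$ and its linearization $\delta A$. Connected $q$-point functions of $\hat\psi$ and of its translates $e^{\tau K}\hat\psi e^{-\tau K}$, in thermal ordering, are of order $N^{2-q}$ for $q\ge2$. Tadpoles and other loop corrections are suppressed by a relative factor of $N^{-2}$.

\item \label{as:indep}
The single-trace operators are independent apart from Ward identities. That is, $\Gamma(f,f)>0$ unless $\Op(f)$ is a multiple of the identity.
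\end{enumerate}

Assumption~\eqref{as:eq} is equilibrium thermodynamics for a stable black hole~\cite{WaldIyer,GH,PS}. Assumption~\eqref{as:dict} is the real time AdS/CFT dictionary~\cite{SvR}, with the usual counting of powers of $N$. Assumption~\eqref{as:indep} says that the boundary operators are generalized free fields with no further equation of motion. We make no assumption that $\sigma_\lambda$, or any competitor in the maximization, has a bulk dual.

{\bf Theorem: Assumptions~\eqref{as:eq}--\eqref{as:indep} imply the following.}

{\bf (a) For every $\cal V$ and every perturbation $m$ of the thermal data there is a locally stationary solution $\phi_{\cal V}$ with data $m$ such that $\SV(m)\simeq S_W[\phi_{\cal V}]$. No locally stationary solution with data $m$ has larger Wald entropy.}

{\bf (b) Let $\phi$ be locally stationary, and let $m$ be its one-point functions. For each $n$ there is a space ${\cal V}_n$, of dimension at most $n+1$, such that}
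\begin{align} \label{eq:partb}
\SV(m)\simeq S_W[\phi]+O(\epsilon^{2n+2})\qquad\text{for all }{\cal V}\supseteq{\cal V}_n .
\end{align}
{\bf Hence $\ScOP\simeq S_W[\phi]$ for every state with these one-point functions.}

The strategy is to match the Gibbs states $\sigma_\lambda$, which solve the maximization, with the driven states $\rho_J$, whose entropy and geometry are known. We show that locally stationary solutions are exactly the ones that can be prepared by a protocol. We then replace the complicated operator $\Op_J(\dot J)$ in~\eqref{eq:work} by an operator $\Op(\lambda)/\beta$ with the same linearization, and show that the replacement has no effect at order $N^2$.

Our main tool is the following lemma, proved in Appendix~\ref{app:side}. Let ${\cal D}_\phi$ be the linearized field operator about $\phi$, and ${\cal D}_0$ the two derivative operator on the background. Call a field \emph{tame} if it is smooth, contains finitely many harmonics, and there is an $M$ such that all its derivatives $(x\partial_x)^i\partial_t^j$ are $O(x^{-M})$ as $x\to0$.

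{\bf Lemma 1:} \emph{Let $s$ be a tame source whose stress tensor part is conserved, and which vanishes for $x>R$. Suppose either that $s$ vanishes for $|t|>T$ or that it is independent of $t$. Then ${\cal D}_0u=s$ has a tame solution which vanishes for $x>R$ and is in FG gauge near the boundary. In the first case $u$ vanishes for $|t|>T+R$, and in the second it is independent of $t$. Moreover, a tame series in FG gauge that solves the field equations, or their linearization about a solution, has an FG expansion.}

No boundary condition is imposed on $u$. Instead, the sources of the resulting solution are read off from its FG expansion. We always use the lemma in the same way. If a trial series solves the equations below order $k$, the Bianchi identity makes its error at order $k$ conserved, and the lemma supplies a correction that removes this error.

For a protocol $J$, let $\tilde\phi^J$ be the source-free solution that agrees with $\phi^J$ at late times. Its boundary values give the one-point functions $\langle\Op(f)\rangle$ in $\rho_J$.

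{\bf Lemma 2:} \emph{Each $\tilde\phi^J$ is locally stationary, and $S_W[\tilde\phi^J]\simeq S(\rho_J)$. Every locally stationary solution equals $\tilde\phi^J$ for some protocol.}

To prove the first statement, work to a fixed order and suppose $J$ varies only for $|t|<T$. By causality we can choose the gauge so that $\phi^J$ differs from the initial stationary solution only for $t\ge x-T$. Likewise $\tilde\phi^J$ differs from $\phi^J$ only for $t\le T-x$. All three solutions therefore agree for $x>T+|t|$. So $\tilde\phi^J$ is locally stationary and has the Wald entropy of the initial black hole. By~\eqref{as:eq} and unitarity this is $S(\rho_J)$.

Conversely, let $\phi$ be locally stationary. We first construct a stationary solution $\phi^{\rm s}$ that agrees with $\phi$ near $X$. At order $k$, extend $\phi_k$ from its stationary region to all $t$ by time translation, and multiply by a cutoff in $x$ which equals one at large $x$. The error is independent of $t$ and vanishes at large $x$, so Lemma 1 removes it. The resulting solution has time independent sources, and by~\eqref{as:eq} it is the equilibrium solution for those sources.

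Next we interpolate. Let $\vartheta(t)$ be a smooth step from $0$ to $1$. Suppose that below order $k$ we have a solution which equals $\phi^{\rm s}$ at early times, $\phi$ at late times, and both near $X$. At order $k$ take the trial field $\vartheta\phi_k+(1-\vartheta)\phi^{\rm s}_k$. Its error vanishes at early times, at late times and near $X$, so it is supported in a bounded range of $t$ and $x$. The correction from Lemma 1 is also supported in such a range, and the induction continues. The sources of the interpolating solution form a protocol $J$ with $\tilde\phi^J=\phi$. This proves Lemma 2.

In the next lemma $\psi$ is any linearized solution at fixed sources. We identify linearized solutions about $\phi^J$ and $\tilde\phi^J$ when they agree at late times.

{\bf Lemma 3:} \emph{For every protocol $J$ there is a series of test functions $\lambda[J]$ such that}
\begin{align} \label{eq:lin}
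\delta\Op(\lambda[J])[\psi]=\beta\,\delta\Op_J(\dot J)[\psi]\qquad\text{for all }\psi .
\end{align}
\emph{Every series of test functions $\lambda=\sum_{k\ge1}\epsilon^k\lambda_k$ arises in this way.}

The proof uses Green's identity. Let $\gamma$ be a linearized solution about $\phi^J$ with boundary source $f$, which vanishes at early times and near $X$. Antisymmetrizing the second variation of the renormalized action gives
\begin{align} \label{eq:green}
\delta\Op_J(f)[\psi]=\Omega_{\rm late}(\psi,\gamma),
\end{align}
where $\Omega_{\rm late}$ is the symplectic form, with a suitable sign convention, on a late slice running from $X$ to the boundary. There is no term at $X$ because $\gamma$ vanishes there. The same identity holds about $\tilde\phi^J$ with $\Op$ in place of $\Op_J$.

About $\phi^J$ we take $\gamma=\partial_t\phi^J$. By covariance this solves the linearized equations. It has source $\dot J$, and it vanishes at early times and near $X$. About $\tilde\phi^J$ we look for a solution $\tilde\gamma=\partial_t\phi^J+\eta$, which requires
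\begin{align} \label{eq:eta}
{\cal D}_{\tilde\phi^J}\,\eta=\big({\cal D}_{\phi^J}-{\cal D}_{\tilde\phi^J}\big)\,\partial_t\phi^J .
\end{align}
The right side vanishes at late times because the two backgrounds agree there. It vanishes at early times and near $X$ because $\partial_t\phi^J$ does. Lemma 1 therefore solves~\eqref{eq:eta} order by order, with each $\eta_k$ supported in a bounded range of $t$ and $x$.

Define $\lambda[J]$ to be $\beta$ times the source of $\tilde\gamma$. It is a series of test functions. At late times $\tilde\gamma=\gamma$ and the backgrounds coincide, so the two versions of~\eqref{eq:green} have the same right side. This gives~\eqref{eq:lin}.

Both factors on the right of~\eqref{eq:eta} are of order $\epsilon$. Hence $\eta_k$ depends only on lower orders, and
\begin{align}
\lambda_k=\beta\dot J_k+r_k[J_1,\dots,J_{k-1}]
\end{align}
for some test function $r_k$. Given $\lambda$, we solve this recursively by setting
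\begin{align}
J_k(t)=-\frac1\beta\int_t^\infty dt'\,(\lambda_k-r_k).
\end{align}
This is constant at early times and zero at late times, so it is a protocol. Lemma 3 follows.

{\bf Lemma 4:} \emph{If $\lambda=\lambda[J]$, then $S(\sigma_\lambda)\simeq S(\rho_J)$, and $\langle A\rangle_{\sigma_\lambda}\simeq\langle A\rangle_{\rho_J}$ for every $A=\Op(f)$.}

Set $Y=\Op(\lambda)-\beta\Op_J(\dot J)$, so that $\sigma_\lambda\propto e^{-K-Y}$. With $Y(\tau)=e^{\tau K}Ye^{-\tau K}$, the Duhamel expansion reads
\begin{align}
\log\frac{\Tr e^{-K-Y}}{\Tr e^{-K}}&=-\langle Y\rangle+\sum_{n\ge2}(-1)^n\int\langle Y(\tau_n)\cdots Y(\tau_1)\rangle_c , \label{eq:duh1}\\
\langle A\rangle_{\sigma_\lambda}&=\langle A\rangle+\sum_{n\ge1}(-1)^n\int\langle Y(\tau_n)\cdots Y(\tau_1)A\rangle_c . \label{eq:duh2}
\end{align}
The correlators on the right are taken in $\rho_J$, the subscript denotes the connected part, and the integrals run over $0\le\tau_1\le\dots\le\tau_n\le1$. Since $Y=O(\epsilon)$, finitely many terms contribute at each order.

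Insert~\eqref{eq:expand} into a connected correlator of $\ell\ge2$ operators. A term is specified by a degree $p_i\ge1$ for each operator and by a partition of the $E=\sum_ip_i$ fields into $B$ connected correlators of sizes $q_b$. Draw a graph with a vertex for each operator, a vertex for each block of the partition, and an edge for each field. Only connected graphs contribute. By~\eqref{as:dict} the term is at most of order
\begin{align}
N^{\sum_i(2-p_i)+\sum_b(2-q_b)}=N^{2(\ell+B-E)} .
\end{align}
For a connected graph $\ell+B-E\le1$, with equality only for a tree. Blocks of size one are tadpoles and are further suppressed. So a term of order $N^2$ is a tree in which every block has at least two edges. A tree has at least two leaves, and these must then be operators with $p_i=1$.

By Lemma 3, $Y$ has no linear term, and so neither does $Y(\tau)$. Each correlator in the sums in~\eqref{eq:duh1} and~\eqref{eq:duh2} thus contains at most one operator that could be a leaf, and none of them contributes at order $N^2$. This proves the statement about one-point functions. Applying it to $K+Y=\beta H+\Op(\lambda)$ gives
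\begin{align}
S(\sigma_\lambda)=\langle K+Y\rangle_{\sigma_\lambda}+\log\Tr e^{-K-Y}\simeq\langle K\rangle+\log\Tr e^{-K}=S(\rho_J),
\end{align}
which completes the proof of Lemma 4.

We can now prove the theorem. For (a), let $\lambda$ be the large $N$ solution of the constraints, so that $\SV(m)\simeq S(\sigma_\lambda)$. By Lemma 3, $\lambda=\lambda[J]$ for some protocol. Set $\phi_{\cal V}=\tilde\phi^J$. By Lemmas 2 and 4 this solution is locally stationary, has data $m$, and satisfies
\begin{align}
\SV(m)\simeq S(\sigma_\lambda)\simeq S(\rho_J)\simeq S_W[\phi_{\cal V}].
\end{align}
Let $\phi'$ be any locally stationary solution with data $m$. By Lemma 2 it equals $\tilde\phi^{J'}$ for some $J'$. With $\lambda'=\lambda[J']$, the state $\sigma_{\lambda'}$ has data $m$ and entropy $S_W[\phi']$. The difference $S_W[\phi_{\cal V}]-S_W[\phi']$ is therefore given by~\eqref{eq:convex}. It either vanishes or has a positive leading coefficient.

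For (b), write $\phi=\tilde\phi^{J'}$ and $\lambda'=\lambda[J']$ in the same way. Let ${\cal V}_n$ be spanned by $H$ and $\Op(\lambda'_1),\dots,\Op(\lambda'_n)$. If ${\cal V}\supseteq{\cal V}_n$, the truncation of $\lambda'$ at order $n$ lies in $\cal V$, and by Lemma 4 it solves the constraints through that order. The solution $\lambda$ of the constraints is unique order by order, so $\lambda-\lambda'=O(\epsilon^{n+1})$. Equation~\eqref{eq:convex} now gives~\eqref{eq:partb}, and the theorem is proved.

The case $n=0$ of (b) is the first law, which needs only the constraint on $H$. Each further constraint, suitably chosen, buys two more orders.

\subsection{Pure State Examples}

The entropy $\ScOP$ depends only on the one-point functions, so the theorem applies whatever lies behind $X$. Take a geon~\cite{geon} or a B-state~\cite{HM}, two of the examples in~\cite{Kelly}. These are pure states whose exterior is AdS-Schwarzschild. Change the mass by any series in $\epsilon$, and then drive the state with arbitrary test function sources. The state remains pure. By causality its exterior is locally stationary, so
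\begin{align}
\ScOP\simeq S_W,\qquad S=0 ,
\end{align}
where $S_W$ is evaluated by approaching $X$ from the exterior.

In these examples the driving does work at order $\epsilon^2$. An entropy that fixes only the energy therefore increases, while $\ScOP$ does not change at any order. At order $N^2$, the source-free one-point functions record exactly how much of the energy is still available as work.

\subsection{The Causal Holographic Information}

For the rest of this section we take the bulk Lagrangian to be $(R-(\nabla\Phi)^2-P(\Phi))/16\pi G$. Then $S_W=\Area[X]/4G$. The causal holographic information is $\chi=\Area[C]/4G$, where $C$ is the intersection of the past and future event horizons.

Choose Kruskal coordinates in which the background metric at $X$ is $-2\,dU dV+r_h^2d\Omega^2$, with $U<0<V$ in the exterior. Let $\varsigma$ and $\Phi_1$ be the first order horizon shear and scalar field. Define the functions on $X$
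\begin{align}
F_+=\int_0^\infty dV\,\big[\varsigma^2+(\partial_V\Phi_1)^2\big]_{U=0},\qquad
F_-=\int_{-\infty}^0 dU\,\big[\varsigma^2+(\partial_U\Phi_1)^2\big]_{V=0},
\end{align}
and the operator
\begin{align}
L=-\nabla^2+\frac{(d-1)\kappa}{r_h},
\end{align}
where $\nabla^2$ is the Laplacian on $X$.

{\bf Corollary 1: For a locally stationary solution that settles down in the far past and future,}
\begin{align} \label{eq:chi}
\chi-\ScOP\simeq\frac{\epsilon^4}{4G}\int_XF_+\,L^{-1}F_-\,dA+O(\epsilon^5).
\end{align}
{\bf The coefficient is strictly positive unless $F_+$ or $F_-$ vanishes identically.}

By the theorem we need only compare the areas of $C$ and $X$. Since $C$ is perturbatively close to $X$, it lies in the stationary region. Write it as $U=-u(y)$, $V=v(y)$, where $y$ labels points of $X$. Boost invariance implies that each term in the expansion of its area has equally many factors of $u$ and $v$. On the background $r=r_h-\kappa UV+\dots$, so the induced metric is $(r_h+\kappa uv)^2d\Omega^2+2\,du\,dv$ to quadratic order. Hence
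\begin{align} \label{eq:area}
\Area[C]-\Area[X]=\int_Xu\,Lv\,dA+\dots ,
\end{align}
where the omitted terms carry an extra factor of $\epsilon$ or are of higher degree in $u$ and $v$. Varying $v$ and $u$ shows that the future and past outward null expansions of $C$ are $Lu$ and $Lv$ at leading order.

These are also the expansions of the two event horizons at $C$. On the future horizon we integrate the Raychaudhuri equation
\begin{align}
\partial_V\theta=-\frac{\theta^2}{d-1}-\epsilon^2\big[\varsigma^2+(\partial_V\Phi_1)^2\big]+O(\epsilon^3)
\end{align}
back from $\theta=0$ at late times. At $C$ this gives $\theta=\epsilon^2F_++O(\epsilon^3)$. The past horizon is treated in the same way. Since $L$ is invertible,
\begin{align}
u=\epsilon^2L^{-1}F_++O(\epsilon^3),\qquad v=\epsilon^2L^{-1}F_-+O(\epsilon^3).
\end{align}
Substituting into~\eqref{eq:area} gives~\eqref{eq:chi}. The functions $F_\pm$ are nonnegative, and the kernel of $L^{-1}$ is strictly positive by the maximum principle. This proves the corollary.

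For example, any nonzero scalar wave carries positive Killing energy, which must cross both horizons if the wave dies away in both time directions. The conjecture $\ScOP=\chi$ thus fails at exactly fourth order for every such locally stationary wave.

The operator $L$ is the one that governs gravitational shock waves~\cite{shock}. The leading displacement of $C$ by horizon flux is also known, see for example~\cite{LSS}. The new input in~\eqref{eq:chi} is the value of $\ScOP$.

\subsection{Perturbations that are not Locally Stationary}

Part (a) of the theorem applies to the data of any perturbation. It gives $\ScOP$ as a limit of Wald entropies even when the original spacetime has no Killing field near $X$. For scalar waves we can evaluate this limit at second order.

{\bf Corollary 2: Let $\phi$ be any source-free solution whose first order part is a scalar wave $\psi$. Then $\ScOP\simeq\Area[X]/4G$ through order $\epsilon^2$, in the sense that the $\epsilon^2$ coefficient of $\SV$ decreases to that of $\Area[X]/4G$ as $\cal V$ grows.}

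At this order the area is insensitive to the position of $X$, so we may take $X$ to be the extremal surface. Let ${\cal E}(\psi,\psi)$ be the Killing energy of $\psi$, which is a positive quadratic form for a stable black hole. The second order first law~\cite{HW} states that
\begin{align} \label{eq:HW}
\frac{\Area[X]}{4G}=S_W[\phi_0]+\beta\big(E-E_0-\epsilon^2{\cal E}(\psi,\psi)\big)+O(\epsilon^3),
\end{align}
where $E$ is the total energy and $E_0$ is its background value.

We may enlarge $\cal V$ so that it is a direct sum of scalar and stress tensor operators. These sectors decouple at linear order, so the first order part $\psi_{\cal V}$ of $\phi_{\cal V}$ is also a scalar wave. The solutions $\phi$ and $\phi_{\cal V}$ have the same $E$. Applying~\eqref{eq:HW} to both gives
\begin{align} \label{eq:gap}
\SV-\frac{\Area[X]}{4G}\simeq\beta\epsilon^2\big[{\cal E}(\psi,\psi)-{\cal E}(\psi_{\cal V},\psi_{\cal V})\big]+O(\epsilon^3).
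\end{align}

For a scalar test function $f$, let $\psi_f$ be the first order wave prepared by the protocol with $\beta\dot J=f$. By~\eqref{eq:green}, $\delta\Op(f)[\psi]=\beta\,\Omega(\psi,\partial_t\psi_f)$, which is a fixed nonzero multiple of ${\cal E}(\psi,\psi_f)$. The constraints therefore say that $\psi-\psi_{\cal V}$ is orthogonal to every $\psi_f$ with $\Op(f)\in\cal V$. Since $\psi_{\cal V}=\psi_{\lambda_1}$ is itself one of these waves, it is the orthogonal projection of $\psi$ onto their span. The bracket in~\eqref{eq:gap} is the squared distance from $\psi$ to that span.

By Lemma 2 the waves $\psi_f$ include all locally stationary ones. It remains to show that these approximate $\psi$ in energy. In each harmonic, the regular static solution near $X$ is nonzero on $X$. So there is a static solution $\psi^{\rm s}$, defined near $X$, which equals $\psi$ on $X$. On the slice $t=0$, use a cutoff function to replace the data of $\psi$ by those of $\psi^{\rm s}$ within proper distance $\delta$ of $X$, leaving them unchanged beyond $2\delta$. The resulting wave is locally stationary. The difference $\psi-\psi^{\rm s}$ is $O(\delta)$ in this region, so the change in the data has first derivatives bounded uniformly in $\delta$. The lapse is $O(\delta)$ there as well. The energy of the change is thus $O(\delta^2)$, which proves the corollary.

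\section{Discussion} \label{sec:disc}

We have shown that maximizing the CFT entropy at fixed one-point functions is equivalent, to all orders about AdS-Schwarzschild, to maximizing the Wald entropy over locally stationary black holes. The first law of~\cite{Kelly} for this background is the linear term of this equivalence. The appendix of that paper proposed a test of $\ScOP=\chi$, based on the assumption that the maximum is attained by classical geometries. Part (a) of the theorem establishes this assumption perturbatively for each finite set of constraints. Corollary 1 shows that the resulting maximum falls short of $\chi$.

Our results have several limitations. They are statements about Taylor coefficients at leading order in $N$, and we have not shown that the series converge. We have treated a complete boundary sphere and an AdS-Schwarzschild background, whereas the first order theorem of~\cite{Kelly} also covers subregions and other stationary backgrounds. We have also required finitely many harmonics at each order. The estimates behind Lemma 1 are not uniform in angular momentum, in keeping with the known obstruction to smearing functions in black hole backgrounds~\cite{LR}. Finally, for perturbations that are not locally stationary we have evaluated the limit of $\SV$ only at second order and only for scalar waves.

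We close by comparing with the outer entropy~\cite{EWsimple,NR}, which is the largest holographic entanglement entropy of a spacetime with a given exterior region. For a normal surface such as $C$, Refs.~\cite{NR} argued that the optimal interior has no shear or matter flux along a null hypersurface leading in from the surface. Our theorem gives a boundary counterpart of this picture. The maximizing state is a generalized Gibbs ensemble, and its geometry is stationary near $X$ at every order. For a general perturbation, the thin region between $C$ and $X$ should not be fixed by the one-point functions, so we do not expect Corollary 2 to hold to all orders. A natural guess is that $\ScOP$ then equals the outer entropy of $C$. We have not proved this.

The use of sources to add or remove perturbations of a black hole also appears in~\cite{EWsimple}, where the sources are part of the definition of the simple entropy. In our argument they serve only to construct the maximizer. Lemma 3 converts them into Lagrange multipliers for source-free operators, and Lemma 4 is an operator version of the large $N$ treatment of multi-trace deformations~\cite{Witten}. Together they show that, near equilibrium, the additional constraints are not needed to recover the entropy at $X$ of a locally stationary black hole.

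\appendix

\section{Solving the linearized equations sideways} \label{app:side}

Here we prove Lemma 1. The idea is to treat $x$ as the evolution parameter. This is the method behind the spacelike Green's functions of bulk reconstruction~\cite{HKLL}, and it is also standard in the boundary control of waves in one dimension~\cite{Russell}.

The scalar and metric perturbations decouple on the background. For a metric perturbation $h$, let $\bar h$ be its trace reverse and let $v_b=\nabla^a\bar h_{ab}$. Then
\begin{align} \label{eq:lich}
({\cal D}_0h)_{ab}=-\tfrac12\Box\bar h_{ab}-R_a{}^c{}_b{}^d\,\bar h_{cd}+\nabla_{(a}v_{b)}-\tfrac12g_{ab}\nabla^cv_c .
\end{align}
We first drop the terms containing $v$. Expand the tensor components in an orthonormal frame and in the finitely many harmonics that occur. The reduced equations, including those for the scalars, take the form
\begin{align} \label{eq:side}
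\Big[\partial_x^2-\partial_t^2+\frac{M_1\partial_t+M_2\partial_x}{x}+\frac{M_3}{x^2}\Big]u=s' .
\end{align}
Here $u$ has finitely many components, the $M_i(x)$ are smooth matrices bounded on $(0,R]$, and $s'$ is a tame multiple of $s$.

Equation~\eqref{eq:side} is hyperbolic in the $x$ direction with unit propagation speed. We solve it toward the boundary with zero data at $x=R$, and set $u=0$ for $x>R$. If $s$ vanishes for $|t|>T$, then $u$ vanishes for $|t|>T+R-x$. The quantity
\begin{align}
e(x)=\int dt\,\big(|\partial_tu|^2+|\partial_xu|^2+x^{-2}|u|^2\big)
\end{align}
satisfies
\begin{align}
|e'(x)|\le \frac{c}{x}\,e(x)+\int dt\,|s'|^2
\end{align}
for a constant $c$. By Gr\"onwall's inequality, $e$ grows at most like a power of $1/x$. Time derivatives commute with~\eqref{eq:side}, so they obey bounds with the same power. The equation then bounds the derivatives $x\partial_x$. Thus $u$ is tame. If $s$ is independent of $t$,~\eqref{eq:side} is an ordinary differential equation and the same estimate applies without the time integral.

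Next we check that $v=0$. The left side of~\eqref{eq:lich} is divergence free by the Bianchi identity, and the first two terms on the right sum to the conserved source. Taking the divergence gives
\begin{align}
\Box v_b+R_b{}^cv_c=0 .
\end{align}
This is a homogeneous system of the form~\eqref{eq:side}, and $v$ vanishes for $x>R$. Hence $v=0$ everywhere, and $h$ solves the full linearized equation.

Let $z\sim x$ be the FG coordinate of the background. The gauge conditions $(h+\pounds_\zeta g)_{za}=0$ are ordinary differential equations in $z$ for the vector field $\zeta$, first for $\zeta^z$ and then for its tangential components. We integrate them toward the boundary from zero data at a small value $z_0$, and multiply $\zeta$ by a cutoff that equals one near $z=0$ and vanishes near $z_0$. The integration is at fixed $t$. It therefore preserves tameness, the support in time, and independence of $t$. This proves the first part of the lemma.

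For the last statement, consider order $k$ of a tame series in FG gauge that solves the equations. With the metric perturbation rescaled by $z^2$, the scalar and tangential equations have the Fuchsian form
\begin{align}
(z\partial_z-a)(z\partial_z-b)\,u=z\,{\cal B}u+n_k .
\end{align}
Here $\cal B$ is a differential operator in $t$ and $z\partial_z$ with coefficients regular at $z=0$, and $n_k$ is built from lower orders, which have FG expansions by induction. The exponents $(a,b)$ are $(d-\Delta,\Delta)$ for a scalar, $(0,d)$ for the trace free part of the metric, and $(0,2d)$ for its trace.

Start from the bound $O(z^{-M})$, which holds for all the relevant derivatives, and integrate this equation in $z$. Each integration improves the remainder by one power of $z$. It adds a term $z^a$ or $z^b$, with a coefficient smooth in $t$, whenever an exponent is passed, and it adds logarithms at resonances. Iterating produces the FG expansion~\cite{dHSS}. Its leading free coefficients are the sources. They vanish at any time at which the field vanishes near the boundary. This completes the proof of Lemma 1.

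\end{document}
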